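\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\HFE}{\textnormal{\textsc{$H$-free Edge Editing}}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP/poly}}
\newcommand{\E}{\mathcal E}

\title{A Kernelization Dichotomy for Editing to $H$-Free Graphs,\\
up to the Claw and the Fork}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \HFE, the task is to remove all induced copies of a fixed graph $H$ by
adding or deleting at most $k$ edges. Marx and Sandeep conjectured that,
when $H$ has at least five vertices, a polynomial kernel exists only if $H$
is complete or edgeless. Assuming
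$\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, we prove this for every $H$
other than the five-vertex fork and its complement. This gives a complete
dichotomy for graphs with at least six vertices. Among all graphs, only the
claw, the fork and their complements remain unclassified.
\end{abstract}

\section{Introduction}

A central aim in graph modification is to classify, for each operation, the
complexity of destroying all induced copies of a fixed graph $H$. The border
between polynomial time and NP-completeness is known for edge deletion,
completion and editing~\cite{ASS}, and Piecyk and Sandeep recently found it
for edge subdivision~\cite{PS}. All these problems are fixed-parameter
tractable in the number of operations~\cite{Cai,PS}. The next question is
which of them have a \emph{polynomial kernel}: a polynomial-time algorithm
that turns an instance with budget $k$ into an equivalent instance of size
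$k^{O(1)}$. This classification has proved much harder; see the
survey~\cite{survey}. We study it for the following problem.

\medskip\noindent
\HFE: Given a graph $G$ and an integer $k$, can one change the adjacency of
at most $k$ pairs of vertices so that no induced copy of $H$ remains?

\paragraph*{Related work.}
Kratsch and Wahlstr\"om~\cite{KW} found the first graph $H$ for which there
is no polynomial kernel unless $\collapse$. Cai and Cai~\cite{CC} proved the
same for non-complete $3$-connected graphs and for paths and cycles with at
least four edges. Marx and Sandeep~\cite{MS} conjectured that every $H$ with
at least five vertices behaves in this way unless it is complete or
edgeless. They settled many graphs and reduced the conjecture to nine open
cases on five vertices, on which infinitely many further cases depend. Their
reduction uses a computer search through all graphs with at most eleven
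vertices.

The analogous conjecture for edge deletion is false. Bel Houari-Durand,
Eiben and Wahlstr\"om~\cite{BEW} gave a polynomial kernel for deletion when
$H$ is the \emph{prison}, the graph $K_5$ minus two adjacent edges. They left
the editing problem for the prison open. Table~\ref{tab} summarizes the
status of editing.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{$H$ or its complement} & \textbf{Polynomial kernel} & \textbf{Source}\\
\midrule
complete & yes & see \cite{MS}\\
$P_3$, $P_4$, diamond, paw & yes & \cite{GGHN,GHPP,CRSY,ELS}\\
$3$-connected and not complete & no & \cite{CC}\\
path or cycle with at least four edges & no & \cite{CC}\\
any non-complete, non-edgeless graph & no & Theorem~\ref{main}\\
\quad on at least five vertices, except fork and kite & &\\
claw, fork & open &\\
\bottomrule
\end{tabular}
\caption{Kernelization of \HFE. Negative entries assume
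$\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.}
\label{tab}
\end{table}

\paragraph*{Motivation and main result.}
After the result on the prison, one might expect many exceptions for editing
as well. We show that the conjecture has at most one, up to complementation.
The \emph{claw} is $K_{1,3}$, the \emph{fork} is the claw with one edge
subdivided, and the \emph{kite} is the complement of the fork. A graph is
\emph{split} if its vertices can be partitioned into a clique and an
independent set.

\begin{theorem}\label{main}
Let $H$ be a fixed graph such that neither $H$ nor $\overline H$ is the claw
or the fork. If $H$ is complete, edgeless, or a split graph on at most four
vertices, then \HFE\ has a polynomial kernel. Otherwise it has no polynomial
kernel unless $\collapse$.
\end{theorem}

The kernels are those in Table~\ref{tab}; our contribution is the lower
bound. It settles eight of the nine cases of Marx and Sandeep, including the
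prison, and proves their conjecture for all graphs with at least six
vertices. We do not settle the fork. The proof uses neither their reduction
nor a computer search.

The usual method forbids unwanted edits by attaching gadgets called
enforcers~\cite{CC}. We extend it to a class of graphs with holes that
suffices for all non-split $H$. For split graphs, enforcers tend to create
copies of $H$ themselves. We instead blow vertices up to four different
sizes, so that only pairs of light vertices can be edited within the budget.
A structural argument then leaves one infinite family and nine small graphs.

Section~\ref{sec:tools} develops the general tools, and
Section~\ref{sec:holes} treats non-split graphs. Sections~\ref{sec:ears}
and~\ref{sec:leaf} give the constructions for split graphs, and
Section~\ref{sec:split} shows that they suffice.

\section{Preliminaries}

Graphs are finite and simple, and copies of a graph are induced. We write
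$+$ for disjoint union, $\vee$ for join, $\delta(G)$ for the minimum degree,
and $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A
\emph{hole} is an induced cycle of length at least four. Two vertices are
\emph{true twins} if their closed neighbourhoods agree, and \emph{false
twins} if their open neighbourhoods agree. We use the names
\[
\begin{array}{lll}
\text{paw}=K_1\vee(K_2+K_1), & \text{diamond}=K_2\vee2K_1, &
\text{gem}=K_1\vee P_4,\\
\text{prison}=K_2\vee(K_2+K_1), & \text{dart}=K_1\vee(P_3+K_1), &
\text{cricket}=K_1\vee(K_2+2K_1).
\end{array}
\]
The \emph{bull} is a triangle with a leaf attached to each of two vertices.
The graphs $K_4^+$ and $K_4^{++}$ are $K_4$ with a leaf attached to one
vertex and to each of two vertices, respectively.

Call $H$ \emph{hard} if a polynomial kernel for \HFE\ implies $\collapse$.
Complementing the input shows that $H$ is hard if and only if $\overline H$
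is. The problem is NP-complete when $|V(H)|\geq3$~\cite{ASS}, so hardness is
transferred by polynomial-time reductions that preserve $k$.

\begin{proposition}[\cite{CC}]\label{three}
Every $3$-connected graph that is not complete is hard.
\end{proposition}

\begin{proposition}[Cross-composition \cite{BJK}]\label{cross}
Fix an NP-hard problem. Suppose that any $t$ of its instances, each of size
at most $m$, can be transformed in polynomial time into an instance $(G,k)$
of \HFE\ with $k\leq(m+\log t)^{O(1)}$ that is positive exactly when some
input is positive. Then $H$ is hard. The inputs may be assumed to agree in
any fixed number of polynomial-time computable integer parameters between
$0$ and $m$.
\end{proposition}

By repeating inputs, we always assume that $t\geq2$ is a power of two.

\begin{proposition}[\cite{FH,Olariu}]\label{classes}
A graph is split if and only if it has no induced $2K_2$, $C_4$ or $C_5$. A
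connected paw-free graph is triangle-free or complete multipartite.
\end{proposition}

Let $\E$ consist of the complete graphs, the edgeless graphs (including the
graph with no vertices), the split graphs on at most four vertices, the fork
and the kite. This family is closed under complementation, and all its
members are split. We must prove that every graph outside $\E$ is hard. A
counterexample with the fewest vertices is called \emph{critical}. The
complement of a critical graph is critical.

\section{General reductions and templates}\label{sec:tools}

The first lemma extends the removal of low-degree vertices
from~\cite{ASS,MS}. Its construction is the one called private completion
in~\cite{PS}. The second is a version of the twin reductions in~\cite{MS}.
In both proofs we may assume that $k\leq|V(B)|^2$.

\begin{lemma}[Peeling]\label{peel}
Let $Y$ be the union of all sets $C\subseteq V(H)$ with $|C|\leq c$ and
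$|N(C)|\leq d$. If the \emph{$(c,d)$-peeling} $H-Y$ is hard, then so is $H$.
\end{lemma}

\begin{proof}
Let $(B,k)$ be an instance for $H-Y$. For every injection
$\varphi\colon V(H)\setminus Y\to V(B)$, add $k+1$ disjoint copies of
$H[Y]$, each joined to the image of $\varphi$ as in $H$. Suppose that $k$
edits leave a copy of $H-Y$ in $B$, embedded by $\varphi$. Each edit spoils
at most one of the $k+1$ added copies, so one of them extends it to $H$.

Conversely, make $B$ free of $H-Y$ by edits inside $B$, and suppose that a
copy $J$ of $H$ remains. Every added vertex lies in a set of size at most
$c$ with at most $d$ neighbours, and the same is then true inside $J$. So
the $(c,d)$-peeling of $J$ lies in $B$, a contradiction.
\end{proof}

\begin{lemma}[Trimming]\label{trim}
Put $d:=\delta(H)$. Suppose that the vertices of degree $d$ are independent,
and that no set $C$ of two or more true twins has $|N(C)|\leq d$. Obtain
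$H'$ by deleting one vertex from each false-twin class of vertices of degree
$d$, including the singleton classes. If $H'$ is hard, then so is $H$.
\end{lemma}

\begin{proof}
Given $(B,k)$, add for every $d$-subset of $V(B)$ a clique of size $2k+1$
complete to that subset. After $k$ edits each added clique has a vertex in
no edited pair. These vertices extend every copy of $H'$ in $B$ to $H$.

Conversely, edit only inside $B$, and let $J$ be a copy of $H$. By the
assumption on twins, $J$ has at most one vertex in each added clique. Such a
vertex has degree $d$ in $J$, and distinct ones have distinct
neighbourhoods. Hence the part of $J$ in $B$ contains $H'$.
\end{proof}

\begin{observation}\label{crit}
A critical graph $H$ is not $3$-connected. Every smaller graph obtained from
it by peeling or trimming belongs to $\E$. In particular, if
$\delta(H)\leq d<\Delta(H)$, then the vertices of degree greater than $d$
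induce a member of $\E$, and so do the vertices of degree at most $d$.
\end{observation}

Here $\Delta(H)$ is the maximum degree, and the last assertion follows by
peeling $\overline H$.

\paragraph*{Choice systems.}
A \emph{choice system} consists of \emph{elements}, partitioned into
\emph{classes} of size two or three, and of pairs of elements called
\emph{conflicts}. Its \emph{class graph} is the multigraph on the classes
with one edge for each conflict. We require that this graph has girth
greater than $g:=2|V(H)|$, and that every conflict has an end in a class of
size two. A \emph{transversal} picks one element from each class. It is
\emph{good} if it contains no conflict. It is often convenient to give every
class three \emph{slots}, by adding to each class of size two a \emph{dummy}
that cannot be picked.

The next lemma uses the selection tree of~\cite{KW}.

\begin{lemma}\label{source}
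From $t$ formulas of $3$-SAT, with at most $m$ clauses each, one can compute
in polynomial time a choice system and a transversal $\tau_0$ with the
following properties. Every element is in $O(m)$ conflicts. A good
transversal exists if and only if some formula is satisfiable. In that case,
some good transversal differs from $\tau_0$ in $(m+\log t)^{O(1)}$ classes.
\end{lemma}

\begin{proof}
For a clause $l_1\vee l_2\vee l_3$, take classes
$\{\mathit{off},l_1,\mathit{next}\}$ and $\{\mathit{off}',l_2,l_3\}$, with a
conflict between $\mathit{next}$ and $\mathit{off}'$. Occurrences of
opposite literals in the same formula conflict. Place the formulas at the
leaves of a complete binary tree. Each internal node gets a class
$\{\mathit{off},\mathit{left},\mathit{right}\}$, with $\mathit{off}$ omitted
at the root. The element $\mathit{left}$ conflicts with $\mathit{off}$ of
the left child or, if that child is a formula, with $\mathit{off}$ of each
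of its clauses. Treat $\mathit{right}$ likewise.

A good transversal leads from the root to a formula, and picks a consistent
set of literals meeting all its clauses. Let $\tau_0$ pick $\mathit{off}$ or
$\mathit{off}'$ everywhere except at the root. A satisfying assignment of
one formula gives a good transversal that differs from $\tau_0$ only in that
formula and on the path to it.

Finally, replace each conflict $uv$ by new classes $\{u_i,v_i\}$ for
$1\leq i\leq g$, with conflicts $uu_1$, $v_iu_{i+1}$ and $v_gv$. This still
prevents picking both $u$ and $v$. Extend a transversal by picking all $v_i$
if $u$ is picked, and all $u_i$ otherwise. This preserves goodness and
multiplies the number of differences by $O(m)$.
\end{proof}

\paragraph*{Templates.}
A \emph{template} is a graph $\Gamma$ whose vertices have \emph{levels} in
$\{0,1,2,3\}$. Vertices of level $3$ are \emph{heavy}. A pair is \emph{free}
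if its levels sum to at most $2$; in particular, no pair with a heavy vertex
is free. A \emph{variant} of $\Gamma$ is obtained by editing any number of
free pairs.

The \emph{blow-up} $\Gamma[s]$ replaces each vertex of level $i$ by $s^i$
twins. These are all true twins or all false twins, according to a choice
fixed for $H$. If $H$ has no twins of the chosen kind, then blow-ups of
$H$-free templates are $H$-free.

\begin{lemma}[Template lemma]\label{template}
Suppose that for every system from Lemma~\ref{source} and every transversal
$\tau$ one can compute in polynomial time a template $\Gamma_\tau$ such
that:
\begin{enumerate}
\item[(T1)] the templates $\Gamma_\tau$ are variants of one another, and
changing $\tau$ in one class changes $m^{O(1)}$ pairs;
\item[(T2)] if $\tau$ is good, then $\Gamma_\tau[s]$ is $H$-free for all $s$;
\item[(T3)] if some variant is $H$-free, then a good transversal exists.
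\end{enumerate}
Then $H$ is hard.
\end{lemma}

\begin{proof}
By (T1) and Lemma~\ref{source}, there is $k=(m+\log t)^{O(1)}$ such that, if
some formula is satisfiable, then $\Gamma_{\tau_0}$ and $\Gamma_\tau$ differ
in at most $k$ pairs for some good $\tau$. Put $s:=k+1$ and output
$(\Gamma_{\tau_0}[s],ks^2)$. Editing a free pair costs at most $s^2$ in the
blow-up, so by (T2) a satisfiable formula gives a positive instance.

Conversely, take a solution and choose one copy of each template vertex
independently and uniformly at random. An edited pair lying over a non-free
pair has both ends chosen with probability at most $s^{-3}$. As
$ks^2\cdot s^{-3}<1$, some choice contains no such pair. It induces an
$H$-free variant. Now apply (T3) and Proposition~\ref{cross}.
\end{proof}

Condition (T1) will be evident in every application, so we verify only (T2)
and (T3).

\section{Graphs containing a hole}\label{sec:holes}

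In this section we prove the following theorem.

\begin{theorem}\label{nonsplit}
Every critical graph is split.
\end{theorem}

An edge is \emph{separating} if deleting its two ends disconnects the graph.
A \emph{brick} is a maximal $2$-connected induced subgraph that has no
separating edge of its own. Every $2$-connected graph is obtained from its
bricks by gluing them along separating edges in a tree-like way, and each
hole lies in one brick.

\begin{lemma}\label{holes}
Let $H$ be $2$-connected, and let $Q$ be a brick such that no other brick
contains a copy of $Q$. Let $v\in V(Q)$ have degree two in $H$, with
nonadjacent neighbours, and let $\ell$ be the length of a shortest cycle
through $v$. If the cycles of length at most $\ell$ generate the cycle space
of $H$ over $\mathbb F_2$, then $H$ is hard.
\end{lemma}

\begin{proof}
Let $N(v)=\{a,b\}$. Then $Q$ contains a hole through $a,v,b$, and hence a
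nonedge $f\neq ab$. A \emph{gadget} is a copy of $H$ in which some pairs are
\emph{inputs} or \emph{outputs} and all other pairs are \emph{fixed}. We use
three types:
\begin{itemize}
\item a \emph{branching gadget} has input $va$ and outputs $ab$ and $f$;
\item a \emph{passing gadget} has input $va$ and output $ab$;
\item a \emph{conflict gadget} has inputs $va$ and $vb$.
\end{itemize}

Take a system from Lemma~\ref{source}. For each class, take a branching
gadget whose input is turned into a fixed edge. If the class has three
elements, identify the output $f$ with the input of a second branching
gadget. The unused outputs now correspond to the elements $u$ of the class;
call them $e_u$.

For a conflict $uu'$, attach passing gadgets with inputs $e_u$ and $e_{u'}$.
Identify their two outputs with the two inputs of a conflict gadget, in such
a way that the vertices $b$ of both passing gadgets become its vertex $v$.

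Next add \emph{enforcers}, as in~\cite{CC}. On each fixed edge glue $k+1$
copies of $H$ with the edge $ab$ added, along $ab$. On each fixed nonedge
glue $k+1$ copies of $H$ with the edge $va$ deleted, along $va$.

For a transversal $\tau$, define $G_\tau$ as follows. For each picked
element $u$, the outputs that are edges are $e_u$, the output leading to its
branching gadget if there is one, and the outputs of its passing gadgets.
All other outputs are nonedges. Return $(G_{\tau_0},k)$, where
$k=(m+\log t)^{O(1)}$ is large enough to reach $G_\tau$ for the good
transversal promised by Lemma~\ref{source}.

Suppose that $k$ edits give an $H$-free graph. No fixed pair is edited,
since one of its enforcers would then induce $H$. So each branching or
passing gadget whose input is an edge has an output that is an edge, and no
conflict gadget has both inputs as edges. This gives a good transversal.

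It remains to show that $G_\tau$ is $H$-free for good $\tau$. Suppose that
$J$ is a copy of $H$. There are at most $2|V(H)|$ classes such that $J$ lies
in the induced subgraph formed by their gadgets, the conflict gadgets
between them, and the corresponding enforcers. By the girth condition, these
pieces are glued along pairs in a forest-like way. We work in this subgraph.

Each gluing pair $yz$ has one \emph{owner}, the gadget in which it is fixed
or an output. It splits its component into \emph{branches}, one for each
piece containing $yz$, and these meet only in $y$ and $z$.

\emph{If $yz$ is a nonedge, every $y$--$z$ path in a branch other than the
owner's has length at least $\ell-1$.} Take a shortest counterexample over
all gluing pairs. In the first piece of its branch, $yz$ plays the role of
$va$ or $vb$, say $va$, and no output of that piece is an edge. Each
excursion of the path out of the piece joins the ends of another gluing
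pair. If that pair were a nonedge of $H$, the piece would own it and the
excursion would be a shorter counterexample. So all excursions can be
replaced by edges of $H$. Adding $va$ then gives a cycle of $H$ through $v$
of length less than $\ell$, which is impossible.

Consequently, a cycle using two branches at a nonedge has length at least
$(\ell-1)+2$. The short cycles generate the cycle space of $J$, so every
cycle of $J$ lies in one branch. Since $J$ is $2$-connected, so does $J$. At
a gluing pair that is an edge, the copy of $Q$ in $J$ lies in one branch
because $Q$ is a brick. Hence this copy of $Q$ lies in a single piece.

That piece arises from $H$ by adding one edge inside $Q$, or by deleting one
or two edges at $v$. No separating edge of $H$ contains $v$, so the copy
lies within the vertex set of one brick. The brick $Q$ now has the wrong
number of edges, and the others are unchanged and do not contain $Q$. This
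is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsplit}]
Let $H$ be critical and not split. By Proposition~\ref{classes} and
complementation, we may assume that $H$ has a hole. We use
Observation~\ref{crit} throughout.

\begin{claim}\label{twocon}
A critical graph $H$ with a hole is $2$-connected.
\end{claim}
\begin{proof}[Proof of the claim]
Otherwise $H-s$ is disconnected for some $s$. If it has a component with at
most two vertices, then $(2,1)$-peeling removes a vertex but keeps every
hole. If not, then $\overline H-s$ is $3$-connected and contains $C_4$. As
$\overline H$ is not $3$-connected, $s$ has degree at most two in
$\overline H$, and $(1,2)$-peeling $\overline H$ removes just $s$. In both
cases a smaller non-split graph results.
\end{proof}

\begin{claim}
After complementing if necessary, $H$ has a hole and $\delta(H)=2$.
\end{claim}
\begin{proof}[Proof of the claim]
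Suppose that $\delta(H)\geq3$. For some $S$ with $|S|\leq2$, the vertices of
$H-S$ split into nonempty anticomplete sets $A,B$. Both span an edge, so
$\overline H$ has a hole. By Claim~\ref{twocon} we are done unless
$\delta(\overline H)\geq3$. In that case, for some $S'$ with $|S'|\leq2$,
the vertices of $H-S'$ split into sets $A',B'$ that are complete to each
other, and both span a nonedge.

A graph and its complement cannot both be disconnected, so one of
$A,B,A',B'$ lies in $S\cup S'$. By symmetry let it be $A$. Then $A=S'$ is an
edge, $|S|=2$, and both vertices of $A$ have degree three and are complete
to $S$.

Let $s\in S$, say $s\in A'$. It has at least three non-neighbours, all in
$A'$. So the vertices of $B'$ have degree at least four. So does $s$, and by
the same argument so does the other vertex of $S$. The vertices of degree at
least four contain no $C_4$, so every non-neighbour of $s$ has degree three.
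Thus the vertices of degree three induce a graph with at least five vertices
that has $A$ as a component. This graph is not in $\E$.
\end{proof}

Now every hole of $H$ contains a vertex of degree two. Since $\overline H$
is not $3$-connected, there is a partition $(S,A,B)$ of $V(H)$ with
$|S|\leq2$ in which $A$ and $B$ are nonempty and complete to each other.

\begin{claim}
Some brick $Q$ contains a hole, contains all holes of length at least five,
and has no copy in another brick.
\end{claim}
\begin{proof}[Proof of the claim]
This is clear if only one brick contains a hole. Otherwise some separating
edge $yy'$ has a hole on each side. Each side contains an edge avoiding
$y,y'$, so $H-\{y,y'\}$ contains $2K_2$. A vertex other than $y,y'$ misses
two vertices of the opposite side. It also misses a vertex of the hole on
its own side, as that hole has a vertex of degree two.

If $y$ or $y'$ had at most two non-neighbours, then $(1,2)$-peeling
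$\overline H$ would therefore give a smaller non-split graph. So every
vertex has at least three non-neighbours. It follows that $A$ and $B$ both
span a nonedge, and hence that $A\cup B$ lies in one brick $Q$. Every other
brick has at most four vertices. As $y$ has at least three neighbours,
$|V(H)|\geq7$, and so $|V(Q)|\geq5$.
\end{proof}

The cycles of length at most four generate the cycle space of $H[A\cup B]$.
This graph has diameter at most two, so the same holds for $H$ without the
possible edge inside $S$. If that edge is absent or lies on a cycle of
length at most four, Lemma~\ref{holes} applies with any degree-two vertex on
a hole of $Q$.

Otherwise $S=\{s,s'\}$ is an edge, and a shortest cycle through it is a hole
of length at least five, which lies in $Q$. If $s$ or $s'$ has degree two,
Lemma~\ref{holes} applies with that vertex. So the sets $X:=N(s)\setminus S$
and $X':=N(s')\setminus S$ have size at least two. They are disjoint and
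anticomplete, so we may assume that both lie in $B$.

For $a\in A$, $p\in X$ and $p'\in X'$, the hole $apss'p'$ has a vertex of
degree two, which must be $p$ or $p'$. So we may assume that all vertices of
$X$ have degree two. Then $A=\{a\}$, and $a$ has exactly two non-neighbours.
Every other vertex has at least three: $s$ misses $a$ and $X'$; $s'$ misses
$a$ and $X$; a vertex of $X$ misses $s'$ and $X'$; and a vertex of
$B\setminus X$ misses $s$ and $X$. Hence $H-a\in\E$. But $H-a$ has at least
six vertices and is neither complete nor edgeless.
\end{proof}

\section{Cliques with ears}\label{sec:ears}

A graph without isolated vertices is \emph{triangle-connected} if any two
edges are linked by a sequence of triangles in which consecutive triangles
share an edge. Our main examples consist of a clique together with
\emph{ears}, that is, vertices whose neighbourhood is an edge of the clique.

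\begin{lemma}\label{ears}
Let $H$ be triangle-connected, with at least six vertices and a vertex $v$
of degree two. If $H$ has no true twins or has no false twins, then $H$ is
hard.
\end{lemma}

\begin{proof}
Take a vertex $x$ of level $0$. For each class take a copy of $H-v$ and join
$x$ to the copy of $N(v)$. Represent the elements of the class by copies of
distinct non-neighbours of $v$, of level $2$. For each conflict $uu'$ add a
copy of $H-v$ in which the edge $N(v)$ is identified with $uu'$. All
remaining vertices are heavy. In $\Gamma_\tau$, join $x$ to the picked
elements.

In an $H$-free variant, $x$ is adjacent to an element of every class, and
never to both ends of a conflict. This gives (T3).

Let $\tau$ be good. By goodness and the girth condition, every triangle lies
in a conflict copy, or in a class copy together with $x$. These induced
subgraphs are edge-disjoint, so a copy of $H$ would lie in one of them. The
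former have too few vertices, and the latter are $H$ with one added edge.
The assumption on twins now gives (T2).
\end{proof}

On five vertices, a vertex of degree two has only two non-neighbours, and we
need another construction. It also covers the dart.

\begin{lemma}\label{five}
The gem, the prison, $K_{1,1,3}$ and the dart are hard.
\end{lemma}

\begin{proof}
We first define \emph{terminals}, of level $0$, and \emph{groups}. Each
group consists of two pairs of terminals, and some pairs are \emph{blocked}.
\begin{itemize}
\item For a class with slots $i\in\mathbb Z_3$, take terminals $p_i,q_i$ and
groups $\{p_ip_{i+1},p_iq_i\}$. Block $p_iq_i$ if $i$ is a dummy. We write
$p_u,q_u$ for the terminals of an element $u$.
\item For a conflict $uv$, take terminals $z,r,r'$ and groups
$\{zp_u,zp_v\}$, $\{zq_u,zr\}$ and $\{zq_v,zr'\}$. Block $zr$ and $zr'$.
\end{itemize}
The triples $p_0p_1p_2$, $zp_uq_u$ and $zp_vq_v$ are \emph{forbidden}. A set
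of pairs is \emph{valid} if it meets every group, contains no blocked pair,
and forms no triangle on a forbidden triple.

A valid set contains $p_uq_u$ for some element $u$ of each class, and never
for both ends of a conflict. So it yields a good transversal. Conversely, a
transversal $\tau$ selects one pair from each group. It selects $p_iq_i$ if
$i$ is picked and $p_ip_{i+1}$ otherwise. It selects $zp_v$ if $u$ is picked
and $zp_u$ otherwise, and it always selects $zq_u$ and $zq_v$. If $\tau$ is
good, this set is valid.

To \emph{block} a pair in the template, we add a heavy vertex adjacent to
just its two ends. We regard this vertex as lying outside all gadgets. On
each group $\{xa,xb\}$ we place a gadget, consisting of $x,a,b$ and private
vertices. It has two states, in which exactly $xa$ or exactly $xb$ of these
two pairs is an edge. The template $\Gamma_\tau$ uses the selected states.
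We shall show:
\begin{quote}
$(*)$ In an $H$-free variant, $xa$ or $xb$ is an edge, and neither pair lies
in a triangle with a vertex outside the gadget.
\end{quote}
Then the edges of an $H$-free variant form a valid set, which proves (T3).

Two gadgets share at most one vertex. By the girth condition, three
terminals that pairwise share a gadget lie in one gadget or form a forbidden
triple. Hence, for good $\tau$, \emph{every triangle of $\Gamma_\tau$ lies
in one gadget}. We use this for (T2).

\paragraph*{The gem.}
Take heavy vertices $c,y,y'$. Add the cycle $ayy'b$ and the edges $xy,xy'$,
and join $c$ to these five vertices. A state adds $xa$ or $xb$.

In a gem-free variant, $N(c)$ is $P_4$-free. The path $ayy'b$ forces the
edge $ab$, and then $xyab$ forces $xa$ or $xb$. If $xaz$ is a triangle with
$z$ outside the gadget, then $zacy'$ is an induced $P_4$ in $N(x)$. The pair
$xb$ is symmetric, so $(*)$ holds.

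In state $xa$, the gadget is the join of $\{c\}$, $\{a,y'\}$ and
$\{x,y,b\}$, and so it is $P_4$-free. The other state is symmetric. As the
gem is triangle-connected and has no twins, (T2) follows.

\paragraph*{The prison.}
Take adjacent vertices $a',b'$ of level $2$, and adjacent heavy vertices
$c,c'$ complete to $W:=\{x,a,b,a',b'\}$. Block $aa'$ and $bb'$. In each
state $W$ is complete bipartite, with $a,a'$ on one side, $b,b'$ on the
other, and $x$ on either side.

In a prison-free variant, no edge in $W$ has a common neighbour outside the
gadget, since these three vertices and $c,c'$ would induce a prison. In
particular, $aa'$ and $bb'$ are nonedges. Also $W$ contains no $K_2+K_1$, so
nonadjacency is transitive on $W$. As $a'b'$ is an edge, so is $xa$ or $xb$.

Both states of the gadget are complete multipartite. The prison is not, and
it is triangle-connected and has no false twins. This gives (T2).

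\paragraph*{The graph $K_{1,1,3}$.}
Take heavy vertices $c_1,c_2,c'$ complete to $\{x,a,b\}$, add the edge
$c_1c_2$, and block $ab$. A state adds $xa$ or $xb$.

If an edge in $\{x,a,b\}$ has a common neighbour $z$ outside the gadget, it
forms $K_{1,1,3}$ with $c_1,c',z$. So $ab$ is a nonedge in every $H$-free
variant. The edge $c_1c_2$ then forces $xa$ or $xb$.

For (T2), blow up with true twins; the terminals remain single vertices. The
common neighbourhood of every edge is then covered by two cliques, so there
is no $K_{1,1,3}$.

\paragraph*{The dart.}
Attach a heavy leaf to every terminal. The gadget has a path $y_1y_2y_3y_4$
of level $2$ and a heavy vertex $c$ adjacent to this path and to $x,a,b$.
Block $ab$. A state adds $xa$ or $xb$, joins both ends of that edge to
$y_1,y_2$, and joins the third terminal to $y_3,y_4$.

In a dart-free variant, the neighbourhood of a terminal is $P_3$-free,
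because of its leaf. So no edge in $\{x,a,b\}$ has a common neighbour
outside the gadget, $ab$ is a nonedge, and each of $x,a,b$ misses $y_1$ or
$y_4$. The complement of $N(c)$ is therefore connected. It is paw-free and
contains $P_4$, so it is triangle-free by Proposition~\ref{classes}. Hence
$xa$ or $xb$ is an edge.

For good $\tau$, the neighbourhood of each terminal is a disjoint union of
cliques, and every other neighbourhood is covered by two cliques. Neither
kind contains $P_3+K_1$. The dart has no true twins, so (T2) holds.
\end{proof}

\section{Small graphs with a leaf}\label{sec:leaf}

\begin{theorem}\label{leaves}
The bull, $K_{1,4}$, $K_4^+$, $K_4^{++}$ and the cricket are hard.
\end{theorem}

The first four graphs are handled by templates. The cricket needs a separate
composition.

\begin{lemma}\label{bull}
The bull is hard.
\end{lemma}

\begin{proof}
We modify the groups of Lemma~\ref{five} so that the two pairs in each group
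are disjoint. A class has terminals $p_i,q_i,r_i$ and groups
$\{p_ip_{i+1},q_ir_i\}$, with $q_ir_i$ blocked for a dummy. A conflict $uv$
has new terminals $z,z'$ and the group $\{zq_u,z'q_v\}$. Each of $zr_u$ and
$z'r_v$ forms a group with a blocked pair of new terminals. The forbidden
triples are $p_0p_1p_2$, $zq_ur_u$ and $z'q_vr_v$. Exactly as before, valid
sets yield good transversals, and good transversals select valid sets.

Terminals now have level $1$, and each has a heavy leaf. Blocking is
unchanged. So in a bull-free variant no blocked pair is an edge and no
forbidden triple is a triangle.

The gadget for a group $\{cd,c'd'\}$ has heavy vertices $a,a',e,e'$,
vertices $b,b'$ of level $2$, and a vertex $w$ of level $0$. Join
$X:=\{a,b,c,e\}$ to $X':=\{a',b',c',e'\}$ by all edges except $bb'$. Add the
edges $db,de,d'b',d'e',wa,wa'$. One state adds $cd$ and $wb$; the other adds
$c'd'$ and $wb'$.

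Consider a bull-free variant. The triangle $waa'$ together with $b,b'$
forces $wb$ or $wb'$, say $wb$. Then $wc$ is a nonedge, as otherwise $wa'c$
forms a bull with $e$ and the leaf of $c$. Suppose that $cd$ is a nonedge.
Then $c,d$ form a bull with $wa'b$ if $wd$ is a nonedge, and with $waa'$ if
it is an edge. So every group contains an edge, proving (T3).

Let $\tau$ be good. Partition the terminals into the connected components of
the graph formed by all pairs in groups. Each edge $cc'$ joins two such
parts, and by the girth condition these edges form no cycle of length at
most three on the parts. So the gadgets are induced subgraphs, and every
triangle lies in one of them.

A gadget without $w$ is bipartite, so in state $cd$ its only triangles are
$wa'a$ and $wa'b$. All other neighbours of $w$ are adjacent to $a'$. A bull
on such a triangle thus has one leaf at $a'$, which is $c$ or $e$, and one
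leaf at $a$ or $b$, which lies in $X'\cup\{d\}$. These two vertices are
adjacent, a contradiction. The other state is symmetric, and the bull has no
twins. This proves (T2).
\end{proof}

\begin{lemma}\label{star}
The star $K_{1,4}$ is hard.
\end{lemma}

\begin{proof}
For each class $P$, take adjacent heavy vertices $c_P,d_P$ and a vertex
$w_P$ of level $0$. Join $w_P$ to $c_P$ and give it two heavy leaves.
Represent each slot by a clique complete to $\{c_P,d_P\}$. For a dummy this
clique is one heavy vertex. For an element it consists of vertices of level
$2$: one private vertex, and one for each conflict, shared with the clique
of the other end of that conflict. By the girth condition, the three cliques
of a class are anticomplete. In $\Gamma_\tau$, make $w_P$ complete to the
picked clique.

If $\tau$ is good, each shared vertex is adjacent to at most one vertex
$w_P$. Every neighbourhood is then covered by three cliques. As $K_{1,4}$
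has no true twins, (T2) holds.

In a $K_{1,4}$-free variant, $w_P$ is complete to one of the three cliques,
since otherwise $c_P$ has four independent neighbours. This clique is not a
dummy; pick its element. Suppose that the elements picked in $P$ and $P'$
conflict. Their shared vertex is adjacent to $w_P,w_{P'},d_P,d_{P'}$, so
$w_Pw_{P'}$ is an edge. But then $c_P$, $w_{P'}$ and the two leaves of $w_P$
are independent neighbours of $w_P$. This proves (T3).
\end{proof}

\begin{lemma}\label{kfour}
The graphs $K_4^+$ and $K_4^{++}$ are hard.
\end{lemma}

\begin{proof}
Take a vertex $x$ of level $0$ with a heavy leaf. For each class take a
$K_4$ consisting of its three slots and a heavy neighbour of $x$. Elements
have level $2$ and dummies are heavy. When $H=K_4^{++}$, also attach a heavy
leaf to one slot of each class.

For a conflict $u_0v_0$, name the slots of the two classes $u_0,u_1,u_2$ and
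$v_0,v_1,v_2$, where we may assume that $v_1$ is a dummy. Add all edges
$u_iv_j$ except $u_0v_1,u_1v_0,u_2v_2$; they form a $6$-cycle. Add a heavy
vertex $e$ adjacent to $x,u_0,u_1,v_0,v_1$, and give it a heavy leaf. In
$\Gamma_\tau$, join $x$ to the picked elements.

In an $H$-free variant, $x$ is adjacent to an element of each class, since
otherwise it is a leaf on the $K_4$ of that class. It is not adjacent to
both ends of a conflict, since $x,e,u_0,v_0$ and the leaves of $x,e$ would
induce $K_4^{++}$. This gives (T3).

Let $\tau$ be good. The set $N(e)$ consists of $x$, a leaf and the hole
$u_0u_1v_1v_0$, and $x$ is not adjacent to both ends of any edge of this
hole. So $e$ is in no $K_4$. By the girth condition the remaining neighbours
of $x$ span no triangle, so $x$ is in no $K_4$. No $K_4$ meets several
classes, by the girth condition and because a $6$-cycle has no subgraph
$K_{2,2}$ or $K_{1,3}$.

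The only copies of $K_4$ are thus those of the classes. Every vertex outside
such a copy has zero or two neighbours in it, apart from the single leaf
added for $K_4^{++}$. Hence $\Gamma_\tau$ is $H$-free. Neither choice of $H$
has false twins, so (T2) holds.
\end{proof}

\subsection{The cricket}

\begin{lemma}\label{cricket}
The cricket is hard.
\end{lemma}

\begin{proof}
We compose \textsc{Vertex Cover} instances $G_1,\ldots,G_t$, each with $n$
vertices and the same budget $\kappa\leq n$. Let $M$ be a sufficiently large
constant multiple of $n^2+\log t$, and put
\[
C:=9M^2-3M,\qquad k:=(\kappa+1)C-1.
\]
A \emph{big clique} has $2k+2$ vertices, all true twins.

\paragraph*{The construction.}
The graph is built from \emph{junctions} and \emph{bundles}. A bundle is a
pair or a triple of vertices, and it links two junctions. No two bundles
link the same two junctions. Each junction has a big clique, its
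\emph{centre}, which is complete to all its bundles. Initially there are no
edges between bundle vertices.

Take a complete binary tree with leaves $1,\ldots,t$. Create a junction,
called a \emph{hub}, for each node of the tree and for each vertex of each
$G_i$. Introduce a \emph{clause} $x\Rightarrow(y\text{ or }y')$ for each
internal node $x$ with children $y,y'$, and for each leaf $x=i$ and edge
$yy'$ of $G_i$. A clause gets two new junctions $J,J'$ and four bundles:
\begin{itemize}
\item a triple $U$ linking $x$ and $J$, and a triple $P=\{a,b,d\}$ linking
$J$ and $J'$;
\item a pair $T$ linking $J$ and $y$, and a pair $R$ linking $J'$ and $y'$.
\end{itemize}
Add to $J'$ two big cliques $Z_a,Z_b$. They are complete to each other, to
the centre of $J'$ and to $P\cup R$, except that $Z_a$ misses $a$ and $Z_b$
misses $b$.

Give the hub of each vertex of each $G_i$ another $2M$ triples, called
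\emph{loads}, each linking it to a new junction. Finally, add a big clique
adjacent only to the centre of the root.

\paragraph*{From a solution to a vertex cover.}
Suppose that $k$ edits give a cricket-free graph. Keep two vertices of each
big clique that lie in no edited pair, and discard its other vertices. Call
a bundle \emph{active} if it spans an edge, and a junction \emph{active} if
one of its bundles is. We use four facts.
\begin{enumerate}
\item[(i)] No claw has a leaf in a big clique. Indeed, the twin of that leaf
would complete a cricket.
\item[(ii)] The neighbours of a bundle vertex at one junction, outside its
own bundle, form a clique. This follows from (i) and the centre of its other
junction.
\item[(iii)] Let $I$ be an independent set of three bundle vertices at a
junction. Any other bundle vertex there with at most one neighbour in $I$
has none, and two such vertices are nonadjacent. Otherwise there is a
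$K_2+2K_1$ complete to the centre.
\item[(iv)] Every triple at an active junction is active, by (ii) and (iii).
\end{enumerate}

We claim that if $x$ is active in a clause, then so is $y$ or $y'$. By (iv),
$U$ and then $P$ are active. Suppose that $T$ and $R$ are not. By (ii) and
the cliques $Z_a,Z_b$, the set $R$ is anticomplete to $\{a,b\}$. Hence $ab$
is a nonedge, by (iii). By symmetry we may assume that $ad$ is an edge.
Applying (iii) to $R\cup\{a\}$ shows that $d$ has a neighbour in $R$, and by
(ii) it has exactly one. Applying (iii) to $R\cup\{b\}$ now shows that $bd$
is an edge.

Suppose that $u\in U\cup T$ is adjacent to $d$. By (i), with centre $d$ and
a leaf in $Z_a$, the vertex $u$ is adjacent to $a$. Likewise it is adjacent
to $b$, contradicting (ii). So $T\cup\{d\}$ is independent, and by (ii) each
vertex of $U$ has at most one neighbour in it. By (iii), $U$ is not active.
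This proves the claim.

The root is active by (i). So some leaf $i$ is active, and the active hubs
of vertices of $G_i$ form a vertex cover. At such a hub all loads are
active. Their $6M$ vertices contain no independent set of size three, since
a load disjoint from it would contradict (ii) and (iii). By Mantel's theorem
they span at least $\binom{6M}{2}-9M^2=C$ edges. The vertex cover therefore
has at most $\kappa$ vertices.

\paragraph*{From a vertex cover to a solution.}
Let $G_i$ have a vertex cover of size at most $\kappa$. \emph{Choose} its
hubs and the hubs on the path from the root to $i$. For each clause whose
hub $x$ is chosen, do the following.
\begin{enumerate}
\item[(A)] If $y$ is chosen, make $U\cup T\cup\{a\}$ a clique, and join $d$
to $a$, to $b$ and to one vertex $r\in R$.
\item[(B)] Otherwise $y'$ is chosen. Make $R$ an edge, and make $U\cup P$
together with one vertex of $T$ a clique.
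\end{enumerate}
Then turn the bundle vertices of each chosen hub into at most two disjoint
cliques. Keep each triple and each active pair together, separate the two
vertices of each inactive pair, and put half of the loads in each clique.

The edges between load vertices cost $2\binom{3M}{2}=C$ for each vertex of
the cover. All other added edges number $O(n^2M+n^4+\log t)$, which is less
than $C$. So the total is at most $k$.

We check that no neighbourhood contains $K_2+2K_1$. The bundle vertices at a
junction are independent, or are covered by two cliques, or induce a claw
plus an isolated vertex (at $J'$ in case~(A)). None of these contains
$K_2+2K_1$. Within a junction, a vertex of a big clique has at most one
non-neighbour, so it lies in no $K_2+2K_1$. This handles the neighbourhoods
of big-clique vertices except at the root, where they are covered by two
cliques.

The neighbourhood of a bundle vertex is covered by two cliques, one at each
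of its junctions, unless the vertex is $d$ in case~(A). There $N(d)$
consists of $a,b,r$, the two centres, $Z_a$ and $Z_b$. Its only independent
set of size three is $\{a,b,r\}$, whereas $K_2+2K_1$ has two. So the graph
is cricket-free, and Proposition~\ref{cross} applies.
\end{proof}

Lemmas~\ref{bull}--\ref{cricket} prove Theorem~\ref{leaves}.

\section{Split graphs and the dichotomy}\label{sec:split}

\begin{theorem}\label{split}
No critical graph is split.
\end{theorem}

\begin{proof}
Let $H$ be critical and split, and put $h:=|V(H)|\geq5$. A split graph of
minimum degree at least three is $3$-connected, so
$\delta(H),\delta(\overline H)\leq2$. Up to complementation there are three
cases.

\paragraph*{Case 1: $\delta(H)=2$.}
Take a split partition $(K,I)$ in which the clique $K$ is as small as
possible. Each vertex of $K$ has a neighbour in $I$, and since $h\geq5$ it
follows that all vertices of degree two lie in $I$. Let $R\supseteq K$ be
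the set of the other vertices. If $R\neq K$, then $H[R]\in\E$ contains
$K_4$. In either case $R$ is a clique. So $H$ is a clique with ears, and it
is triangle-connected.

If $h=5$, then $H$ is $K_{1,1,3}$, the gem or the prison, contrary to
Lemma~\ref{five}. So $h\geq6$, and by Lemma~\ref{ears}, $H$ has both true
and false twins. False twins are ears on the same edge, and true twins lie
in $R$. If $|R|=3$, then two edges of $R$ carry ears and there are no true
twins. So $|R|\neq3$.

If Lemma~\ref{trim} applies, it leaves a graph with at least five vertices
and minimum degree two, which is not in $\E$. Hence some set $C\subseteq R$
of at least two true twins has $|N(C)|\leq2$. This is impossible for
$|R|=2$, so $|R|\geq4$. If $C$ were adjacent to an ear, then $|C|=2$ and
$|N(C)|\geq3$. So $R\setminus C$ is an edge carrying all ears, and
\[
H=K_2\vee(K_i+jK_1)\qquad\text{with }i,j\geq2.
\]
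Now Lemma~\ref{trim} applies to $\overline H$ and deletes one of its two
isolated vertices. The result has at least five vertices, an edge and an
isolated vertex, so it is not in $\E$.

\paragraph*{Case 2: $\delta(H)=0$ and $\delta(\overline H)\leq1$.}
Then $H$ has exactly one isolated vertex $v$, and $H-v\in\E$ has a universal
vertex. So $H-v$ is the paw, the diamond, the claw or $K_r$ with $r\geq4$.
Accordingly, $\overline H$ is the dart, the cricket, $K_4^+$ or $K_{1,r}$.
For $r\geq5$, trimming $K_{1,r}$ gives $K_{1,r-1}\notin\E$. The other four
graphs are hard by Lemma~\ref{five} and Theorem~\ref{leaves}.

\paragraph*{Case 3: $\delta(H)=\delta(\overline H)=1$.}
Let $L$ and $L'$ be the sets of leaves of $H$ and of $\overline H$. Between
them there are at most $|L|$ edges and at most $|L'|$ nonedges, so
$|L||L'|\leq|L|+|L'|$. Up to complementation, $|L|=1$ or $|L|=|L'|=2$.

Suppose that $L=\{v\}$, and let $u$ be the neighbour of $v$. In $H-v\in\E$,
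all vertices except possibly $u$ have degree at least two. If $H-v$ is
complete or the diamond, then $H$ has a universal vertex or is the kite, and
both are excluded. Otherwise $H-v$ is the paw, $K_3+K_1$ or the kite, and
$u$ is its vertex of smallest degree. Then $uv$ and an edge of a triangle
induce $2K_2$, although $H$ is split.

So $|L|=|L'|=2$, and equality holds in the count. Thus $L'$ is an edge, each
of its ends carries one leaf, and it is complete to the set $W$ of remaining
vertices. Both $H-L=K_2\vee H[W]$ and $H-L'=2K_1+H[W]$ belong to $\E$. If
$|W|\geq3$, this makes $W$ both a clique and an independent set. Hence
$|W|\leq2$, and $H$ is the bull, $K_4^{++}$ or the complement of $K_4^{++}$.
These are hard by Theorem~\ref{leaves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Up to complementation, the graphs in the first assertion are the complete
graphs, $P_3$, $P_4$, the diamond and the paw. Their kernels are cited in
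Table~\ref{tab}. Every graph in the second assertion lies outside $\E$. By
Theorems~\ref{nonsplit} and~\ref{split} there is no critical graph, so every
graph outside $\E$ is hard.
\end{proof}

\end{document}
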